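\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\newcommand{\N}{\mathrm N}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[On the error term in the ideal theorem]{On the error term in the ideal theorem \\ for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any number field of degree $n\ge 4$. We prove that the number of integral ideals of $K$ with norm at most $x$ is $\kappa x+O(x^{n/(n+3)+\varepsilon})$. This improves the estimates of Nowak and Lao, and answers a question of Bordell\`es about the degrees $4\le n\le 9$. In mean square we obtain the exponent $(n-1)/(n+2)$. Both results are unconditional and also hold for sums of ray class characters.
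\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K$ be a number field of degree $n$ and let $\chi$ be a primitive narrow ray class character of $K$. Put
\[
\Delta(x,\chi)=\sum_{\N\mathfrak a\le x}\chi(\mathfrak a)-x\operatorname*{Res}_{s=1}L(s,\chi),
\]
where $\mathfrak a$ runs over the non-zero integral ideals of $K$. When $\chi$ is trivial this is the error term in the ideal theorem, and we denote it by $\Delta_K(x)$.

Weber proved that $\Delta_K(x)\ll x^{1-1/n}$, and Landau \cite[Satz 210]{Landau} lowered the exponent to $1-2/(n+1)$. Sharper estimates are due to Huxley and Watt \cite{HW} for quadratic fields and to M\"uller \cite{Muller} for cubic fields. For an arbitrary field of higher degree, Nowak \cite{Nowak} showed that $\Delta_K(x)\ll x^{\vartheta_n+\varepsilon}$ with
\begin{equation}\label{nowak}
\vartheta_n=1-\frac2n+\frac{8}{n(5n+2)}\quad(4\le n\le 6),
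\qquad
\vartheta_n=1-\frac2n+\frac{3}{2n^2}\quad(n\ge 7).
\end{equation}
Heath-Brown \cite{HB} established the bound $\zeta_K(\frac12+it)\ll(1+|t|)^{n/6+\varepsilon}$ for the Dedekind zeta-function. From it Lao \cite{Lao} (see also \cite{PS}) deduced
\begin{equation}\label{lao}
\Delta_K(x)\ll x^{1-\frac{3}{n+6}+\varepsilon},
\end{equation}
which is better than \eqref{nowak} for $n\ge 10$.

A further improvement was published by Bordell\`es and later retracted. In his corrigendum \cite{Bordelles} he records that it is an open question to improve \eqref{nowak} for $4\le n\le 9$. An improved error term is also announced in the preprint \cite{Pre}. We have not verified it, and the later accounts \cite{Bordelles, LLM} give \eqref{nowak} and \eqref{lao} as the best estimates for a general field.

More is known when $\zeta_K(s)$ splits into factors of degree one. For the coefficients of $\zeta^n(s)$ with $n\ge4$, Hardy and Littlewood \cite{HL} obtained the exponent $1-3/(n+2)$, and abelian fields are treated by Languasco, Lunia and Moree \cite{LLM}. These arguments rest on moments of the individual factors, so they do not apply to a general field.

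Our first theorem answers the question in \cite{Bordelles}. It improves both \eqref{nowak} and \eqref{lao} for every $n\ge4$.

\begin{theorem}\label{main thm}
Let $K$ be a number field of degree $n\ge 4$ and let $\chi$ be a primitive narrow ray class character of $K$, possibly trivial. For $x\ge2$ and any $\varepsilon>0$,
\[
\Delta(x,\chi)\ll_{K,\chi,\varepsilon}x^{1-\frac{3}{n+3}+\varepsilon}.
\]
\end{theorem}

To three decimal places the exponents compare as follows.
\[
\begin{array}{l|ccccccc}
n&4&5&6&7&8&9&10\\ \hline
\text{\eqref{nowak}, \eqref{lao}}&0.591&0.659&0.708&0.745&0.773&0.796&0.813\\
\text{Theorem \ref{main thm}}&0.571&0.625&0.667&0.700&0.727&0.750&0.769
\end{array}
\]

We do not reach the exponent of Hardy and Littlewood for every $x$, but we do reach it in mean square.

\begin{theorem}\label{mean thm}
Let $K$ and $\chi$ be as in Theorem \ref{main thm}. For $X\ge 2$ and any $\varepsilon>0$,
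\[
\Big(\frac1X\int_X^{2X}|\Delta(x,\chi)|^2\,dx\Big)^{1/2}\ll_{K,\chi,\varepsilon}X^{1-\frac{3}{n+2}+\varepsilon}.
\]
\end{theorem}

For the mean square of $\Delta_K(x)$, Chandrasekharan and Narasimhan \cite{CN} obtained the exponent $1-2/n$, while Heath-Brown's bound and Plancherel's theorem give $1-3/(n+3)$. Theorem \ref{mean thm} is stronger than both for $n\ge5$. By M\"obius inversion and orthogonality of characters, our two theorems also apply to the number of ideals in any fixed narrow ray class.

\medskip
\noindent
\textbf{Remark.}
Building on work of OpenAI and of Cureton and Thorner, a recent preprint of Liu \cite{Liu} gives the zero-free half-plane $\re s>0.87489$ for all the functions $L(s,\chi)$ considered here. By a standard argument this implies $\Delta(x,\chi)\ll x^{0.8749}$ in every degree. That bound is the stronger one for $n\ge21$, and Theorem \ref{main thm} is the stronger one for $4\le n\le 20$. We use no information about zeros.

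For $n=4$ our exponent is $4/7$. Dasgupta, Leung and Young \cite{DLY} reach the same exponent in the Rankin--Selberg problem, by means of a second moment bound for $GL_3$ forms of level one. An extension of their bound to $\zeta_K(s)/\zeta(s)$ would give another proof of the case $n=4$, $\chi=1$.

\medskip
The proofs start from a smooth Voronoi formula. It expresses the part of $\Delta(x,\chi)$ coming from height $T$ in Perron's integral as $x^{1/2}T^{-1/2}$ times a normalized exponential sum over a lattice in $K$. The factor $T^{-1/2}$ is lost in the proof of \eqref{lao}, where the integrand is bounded in absolute value. To keep it we must work with the phase $(\N\beta)^{1/n}$ in place of the phase $\log \N\beta$ treated in \cite{HB}. The new phase is not a sum over the places of $K$, and after differencing its Hessian is singular along a hypersurface.

We deal with this by cutting the sum into boxes on which the phase is essentially quadratic, and estimating the pieces in mean square over the position of the box. The determinant which then appears can be computed exactly, and every power of its reciprocal below the first is locally integrable. Averaging over the position also allows us, through the unit group, to replace sums over lattice points by integrals. As a result the singular hypersurface costs only a factor $T^\varepsilon$.

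\section{Main propositions}

Let $V=K\otimes\mathbb R\cong\mathbb R^{r_1}\times\mathbb C^{r_2}$, regarded as a real algebra with a fixed Lebesgue measure, and let $V^\times$ be its group of invertible elements. For $y\in V$ let $y_1,\dots,y_n$ be its images under the $n$ algebra homomorphisms $V\to\mathbb C$. We write
\[
|y|=\max_i|y_i|,\qquad \N y=\prod_i|y_i|,\qquad \Tr y=\sum_i y_i,\qquad \av y=\frac1n\Tr y .
\]
The real bilinear form $\Tr(yz)$ is non-degenerate. A fractional ideal $\Lambda$ is a lattice in $V$, and its dual $\Lambda^*$ under this form is again a fractional ideal. We often use the fact that a fixed lattice has $O(R^n)$ \emph{non-zero} points with $|y|\le R$, for every $R>0$. As usual $e(z)=e^{2\pi iz}$.

Our phase function is
\[
\Phi(y)=n(\N y)^{1/n}\qquad(y\in V^\times).
\]
Its gradient with respect to the trace form is $(\N y)^{1/n}y^{-1}$. The derivative of this gradient in the direction $h\in V$ is
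\begin{equation}\label{G def}
G(y,h)=\frac{(\N y)^{1/n}}{y}\Big(\Big\langle\frac hy\Big\rangle-\frac hy\Big).
\end{equation}
Thus $(h,h')\mapsto\Tr(h'G(y,h))$ is the Hessian form of $\Phi$ at $y$, and in particular it is symmetric.

Throughout this section we fix a fractional ideal $\Lambda$, an element $\beta_0\in K$, a compact set $\mathcal C\subset V^\times$ and a compact neighbourhood $\mathcal C'\subset V^\times$ of $\mathcal C$. Implied constants may depend on these, and $C$ denotes a large constant that may change from line to line. Both theorems follow from the next estimate.

\begin{proposition}\label{sum prop}
Let $W$ be a smooth function on $V\times\mathbb R$, supported in $\mathcal C\times[\frac12,3]$, such that $W$ and each of its partial derivatives are $O(1)$. Suppose that $T\ge1$ and $0<H\ll T^{\frac23-\frac1{3n}}$, and put
\begin{equation}\label{S def}
S(t)=\sum_{\beta\in\beta_0+\Lambda}W\Big(\frac\beta H,\frac tT\Big)\,e\Big(t\,\Phi\Big(\frac\beta H\Big)\Big).
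\end{equation}
Then for any $\varepsilon>0$ we have, uniformly in $t$,
\begin{equation}\label{sup bd}
S(t)\ll H^{\frac n2}\,T^{\frac n6+\varepsilon},
\end{equation}
and moreover
\begin{equation}\label{mean bd}
\frac1T\int_{\mathbb R}|S(t)|^2\,dt\ll H^n\,T^{\frac{n-1}3+\varepsilon}.
\end{equation}
\end{proposition}

The bound \eqref{sup bd} is the $n$th power of the classical Weyl bound $H^{1/2}T^{1/6}$. As in the one-dimensional method of Weyl, Hardy and Littlewood, differencing on short ranges reduces it to a counting problem. That problem is solved by the following proposition.

\begin{proposition}\label{count prop}
Let $\lambda>0$, $w\ge1$ and $E\ge1$. For any $\varepsilon>0$,
\begin{equation}\label{count bd}
\begin{split}
\sum_{\substack{h\in\Lambda\\0<|h|\le w}}\ \sum_{k\in\Lambda^*}
\meas\Big\{y\in\mathcal C:\ &|\lambda G(y,h)-k|\le\frac Ew\Big\}\\
&\ll E^n\Big((w+\lambda w)^{\varepsilon}+w(\lambda w)^{1-n}\Big).
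\end{split}
\end{equation}
\end{proposition}

The last term in \eqref{count bd} comes from $k=0$ and reflects the identity $G(y,y)=0$. It is the reason for the restriction on $H$ in Proposition \ref{sum prop}.

We need two lemmas. The first is an upper bound form of Hecke's unfolding over the unit group.

\begin{lemma}\label{unfold}
For every measurable function $F:V\to[0,\infty]$,
\[
\sum_{h\in\Lambda\setminus\{0\}}\int_{\mathcal C'}\big(F(h/y)+F(hy)\big)\,dy\ll\int_VF(u)\,du,
\]
with an implied constant independent of $F$. The same holds with $\Lambda^*$ in place of $\Lambda$.
\end{lemma}

\begin{proof}
Let $u\in V^\times$. By Dirichlet's unit theorem there is a unit $\eta$ of $K$ with $|\eta u|\ll(\N u)^{1/n}$. Since $\eta\Lambda=\Lambda$, it follows that
\[
\#\{h\in\Lambda\setminus\{0\}:|h/u|\le C\}\ll\N u.
\]
The measure $dy/\N y$ on $V^\times$ is invariant under multiplication and inversion, and is comparable to $dy$ on $\mathcal C'$. Substitute $u=h/y$ in the first term and $u=hy$ in the second. In both cases $|h/u|\le C$, so the sum is
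\[
\ll\int_{V^\times}F(u)\,\#\{h\in\Lambda\setminus\{0\}:|h/u|\le C\}\,\frac{du}{\N u}\ll\int_VF(u)\,du .
\]
The argument applies to any fractional ideal, and so to $\Lambda^*$.
\end{proof}

The second lemma controls the Jacobian of the map $y\mapsto G(y,h)$.

\begin{lemma}\label{jacobian}
There is a homogeneous polynomial $P$ of degree $n$ on $V$ such that
\[
|\det\partial_yG(y,h)|=\frac{|P(h/y)|}{\N y}\qquad(y\in V^\times,\ h\in V).
\]
For every $0<\theta<1$ the function $|P|^{-\theta}$ is locally integrable on $V$.
\end{lemma}

\begin{proof}
Put $u=h/y$, and replace $y$ by $y(1+\xi)$ in \eqref{G def}. To first order in $\xi$, the factor $(\N y)^{1/n}y^{-1}$ is multiplied by $1+\av\xi-\xi$, and $u$ is multiplied by $1-\xi$. Hence $G$ changes by $(\N y)^{1/n}y^{-1}A_u\xi$, where
\[
A_u\xi=(\av\xi-\xi)(\av u-u)+u\xi-\av{u\xi}.
\]
This proves the first assertion with $P(u)=\det A_u$.

Now make the invertible linear substitution $z=2u-\av u$. Then $u=\frac12(z+\av z)$ and
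\[
A_u\xi=z\xi-\tfrac12\av{z\xi}-\tfrac12\av\xi z .
\]
For $z\in V^\times$, the map $z^{-1}A_u$ is the identity minus the map $\xi\mapsto\frac12\av{z\xi}z^{-1}+\frac12\av\xi$, which has rank at most two. Its determinant is therefore
\[
\det\begin{pmatrix}\frac12&-\frac12\av z\\[2pt]-\frac12\av{z^{-1}}&\frac12\end{pmatrix},
\]
and we obtain
\begin{equation}\label{det formula}
|P(u)|=\tfrac14\,\N z\,|1-\psi(z)|,\qquad\text{where}\quad\psi(z)=\av z\av{z^{-1}} .
\end{equation}

By homogeneity it suffices to integrate $|P|^{-\theta}$ over $|z|\le1$. Up to a null set this region is the union of the sets $a\mathcal D$, where
\[
\mathcal D=\{\xi\in V:\tfrac12\le|\xi_i|\le1\text{ for all }i\}
\]
and $a$ runs over the elements of $V$ with every $a_i\in\{1,\frac12,\frac14,\dots\}$. By \eqref{det formula}, the set $a\mathcal D$ contributes $O((\N a)^{1-\theta}I(a))$, where
\[
I(a)=\int_{\mathcal D}|1-\psi(a\xi)|^{-\theta}\,d\xi .
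\]
The series $\sum_a(\N a)^{1-\theta}$ converges, so it remains to show that $I(a)$ is bounded. Since $\psi$ is invariant under real scalars, we may assume that $\max a_i=1$. Write $\min a_i=1/L$, and let $L_0$ be a large constant.

Suppose first that $L>L_0$. With $b=(La)^{-1}$ we have $\psi(a\xi)=Lfg$, where $f=\av{a\xi}$ and $g=\av{b/\xi}$. Both $f$ and $g$ lie in $[-2,2]$ when $\xi\in\mathcal D$. Choose places $p$ and $q$ with $a_p=1$ and $a_q=1/L$, so that $b_p=1/L$ and $b_q=1$. Use $\xi_q'=1/\xi_q$ as the variable at $q$, which changes the measure by a bounded factor. Then fix all real coordinates other than $\sigma_1=\re\xi_p$ and $\sigma_2=\re\xi_q'$. We have
\[
f=c_p\sigma_1+\frac{c_q}L\re\frac1{\xi_q'}+\text{const},\qquad
g=c_q\sigma_2+\frac{c_p}L\re\frac1{\xi_p}+\text{const},
\]
with $c_p,c_q\in\{\frac1n,\frac2n\}$. Inversion is Lipschitz on the set of complex numbers of modulus at least $\frac12$. So if $L_0$ is large enough, the map $(\sigma_1,\sigma_2)\mapsto(f,g)$ is bi-Lipschitz with constants depending only on $n$. Consequently
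\[
I(a)\ll\int_{-2}^2|Lf|^{-\theta}\int_{-2}^2\Big|g-\frac1{Lf}\Big|^{-\theta}dg\,df\ll1 .
\]

Only finitely many $a$ have $L\le L_0$. For these it is enough to show that $|1-\psi|^{-\theta}$ is integrable near each $z\in V^\times$ with $\psi(z)=1$. This is clear if the gradient of $\psi$ does not vanish at $z$. That gradient is $\frac1n(\av{z^{-1}}-\av zz^{-2})$. If it vanishes and $\psi(z)=1$, then $z^2=\av z^2$, so that $z_i=\pm\av z$ for every $i$. The mean of the $z_i$ is $\av z\neq0$, so all the signs are positive and $z$ is a real scalar.

Near a real scalar write $z=c(1+v)$ with $c\in\mathbb R$ and $\Tr v=0$. Then $\psi$ is independent of $c$, and
\[
\psi(z)-1=\av{(1+v)^{-1}}-1=\av{v^2}+O(|v|^3).
\]
The form $\av{v^2}$ is non-degenerate on the space $\Tr v=0$, which has dimension $n-1$. By the Morse lemma we are reduced to the local integrability of $|\av{v^2}|^{-\theta}$ on that space. This follows in polar coordinates, because $2\theta<n-1$ and a non-degenerate quadratic form has only simple zeros on a Euclidean sphere.
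\end{proof}

\begin{proof}[Proof of Proposition \ref{count prop}]
Consider first $k=0$. If $|\lambda G(y,h)|\le E/w$, then $u=h/y$ satisfies $|u|\le Cw$ and $|u-\av u|\le CE/(\lambda w)$. The set of such $u$ has measure $O(w(E/\lambda w)^{n-1})$. By Lemma \ref{unfold} this also bounds the contribution of $k=0$ to \eqref{count bd}.

Divide the remaining terms into $O(\log2w)$ ranges $\rho<|h|\le2\rho$ with $\rho\le w$. Let $\mathcal N_\rho$ be the contribution of one range, with $k\ne0$. Fix $0<\theta<1$ and put
\[
r=\Big(\frac E{\lambda\rho^2}\Big)^{1/2}.
\]
We shall show that
\begin{equation}\label{dyadic bd}
\mathcal N_\rho\ll E^n\big(1+r^{-n(1-\theta)}\big).
\end{equation}
Since $r^{-1}\le\lambda^{1/2}w\le w+\lambda w$, the proposition follows on taking $\theta$ close to $1$.

Let $r_0\in(0,1)$ be a constant such that every point within distance $2r_0$ of $\mathcal C$ lies in $\mathcal C'$. If $r\ge r_0$, then $|\lambda G(y,h)|\ll\lambda\rho\ll E/\rho$, so only $k$ with $0<|k|\ll E/\rho$ can contribute. There are $O(\rho^n(E/\rho)^n)=O(E^n)$ such pairs $(h,k)$, and \eqref{dyadic bd} holds.

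From now on assume that $r<r_0$. The set belonging to $(h,k)$ in \eqref{count bd} is contained in
\[
\mathcal Y_{h,k}=\Big\{y\in\mathcal C:\Big|G\Big(y,\frac h\rho\Big)-\frac k{\lambda\rho}\Big|\le r^2\Big\}.
\]
Write $B(y,r)$ for the ball of radius $r$ about $y$, and take any $v\in B(h/\rho,r)$. Suppose that $\mathcal Y_{h,k}$ meets $B(y,r)$. Then $B(y,r)\subset\mathcal C'$ and
\begin{equation}\label{near k}
|\lambda\rho\,G(y,v)-k|\le\delta,\qquad\text{where}\quad\delta=C\lambda\rho r .
\end{equation}
Let $J=\partial_yG(y,v)$. Throughout $B(y,r)$ the derivative of $G(\,\cdot\,,h/\rho)$ is $J+O(r)$. Hence any two points $y',y''$ of $\mathcal Y_{h,k}\cap B(y,r)$ satisfy $|J(y'-y'')|\ll r^2$. By Lemma \ref{jacobian},
\[
\meas\big(\mathcal Y_{h,k}\cap B(y,r)\big)\ll\min\Big(r^n,\frac{r^{2n}}{|\det J|}\Big)\ll r^{n+n\theta}|P(v/y)|^{-\theta}.
\]
The integral of the left-hand side over $y\in V$ is a constant multiple of $r^n\meas\mathcal Y_{h,k}$. It follows that for every $v\in B(h/\rho,r)$,
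\begin{equation}\label{thicken}
\meas\mathcal Y_{h,k}\ll r^{n\theta}\int_{\mathcal C'}|P(v/y)|^{-\theta}\,\mathbf 1_k(y,v)\,dy,
\end{equation}
where $\mathbf 1_k(y,v)$ is the indicator function of \eqref{near k}. We sum this over $h$ and $k$ in one of two ways, according to the size of $\lambda$.

Suppose that $\lambda\ge1$. Then $\delta=C(E\lambda)^{1/2}\gg1$, so $\sum_k\mathbf 1_k(y,v)\ll\delta^n$. Take $v=h/\rho$ in \eqref{thicken}. Lemmas \ref{unfold} and \ref{jacobian} give
\[
\mathcal N_\rho\ll r^{n\theta}\delta^n\int_{|u|\le C\rho}|P(u/\rho)|^{-\theta}\,du\ll r^{n\theta}(\delta\rho)^n .
\]

Suppose instead that $\lambda<1$. Then $\rho r=(E/\lambda)^{1/2}\ge1$, so each $v\in V$ lies in $O((\rho r)^n)$ of the balls $B(h/\rho,r)$. Average \eqref{thicken} over $v\in B(h/\rho,r)$ and then sum over $h$ and $k$. This gives
\[
\mathcal N_\rho\ll r^{n\theta}\rho^n\sum_{k\ne0}\int_{\mathcal C'}\int_{|v|\le3}|P(v/y)|^{-\theta}\,\mathbf 1_k(y,v)\,dv\,dy .
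\]
Substitute $v=(\N y)^{-1/n}yu$. Then $dv=du$ and $|P(v/y)|\asymp|P(u)|$, and \eqref{G def} becomes $G(y,v)=(\av u-u)/y$. Therefore
\[
\mathcal N_\rho\ll r^{n\theta}\rho^n\int_{|u|\le C}|P(u)|^{-\theta}M(u)\,du,
\]
where
\[
M(u)=\sum_{k\in\Lambda^*\setminus\{0\}}\meas\big\{y\in\mathcal C':|ky-\lambda\rho(\av u-u)|\le C\delta\big\}.
\]
Lemma \ref{unfold}, applied to $\Lambda^*$ and the indicator function of a ball of radius $C\delta$, shows that $M(u)\ll\delta^n$ uniformly in $u$. By Lemma \ref{jacobian} we again have $\mathcal N_\rho\ll r^{n\theta}(\delta\rho)^n$.

Finally $\delta\rho r=CE$, so \eqref{dyadic bd} holds in both cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum prop}]
The $\beta$ which contribute to \eqref{S def} are non-zero elements of a fixed fractional ideal and satisfy $|\beta|\ll H$. So there are $O(H^n)$ of them. In particular the proposition is trivial for bounded $T$. We may therefore assume that $T$ is large and that $T/2\le t\le 3T$.

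Put $w=HT^{-1/3}$. Fix a smooth function $\phi$ on $V$, supported in $|z|\le1$, with integral $1$. Then
\begin{equation}\label{boxes}
S(t)=T^{n/3}\int_{\mathcal C'}S(t;y)\,dy,
\end{equation}
where
\[
S(t;y)=\sum_{\beta\in\beta_0+\Lambda}\phi\Big(\frac{\beta-Hy}w\Big)W\Big(\frac\beta H,\frac tT\Big)\,e\Big(t\,\Phi\Big(\frac\beta H\Big)\Big).
\]
We claim that
\begin{equation}\label{box mean}
\int_{\mathcal C'}|S(t;y)|^2\,dy\ll w^nT^{\varepsilon}.
\end{equation}

If $w<1$, then $S(t;y)$ has $O(1)$ terms, and each $\beta$ occurs for a set of $y$ of measure $O((w/H)^n)$. This gives \eqref{box mean}.

Now let $w\ge1$, and write $\beta/H=y+T^{-1/3}z$. The function $t\Phi(y+T^{-1/3}z)$ differs from its Taylor polynomial of degree two by a function which, together with each of its derivatives in $z$, is $O(1)$ for $|z|\le1$. Absorbing this difference into the weight, we get
\[
S(t;y)=\sum_{\beta\in\beta_0+\Lambda}f\Big(\frac{\beta-Hy}w\Big)e(q(\beta)).
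\]
Here $f$ is supported in $|z|\le1$, and $f$ and each of its derivatives are $O(1)$ uniformly in $y$ and $t$. The phase $q$ is a real quadratic polynomial satisfying
\[
q(\beta+h)-q(\beta)=\lambda\Tr\big(\beta\,G(y,h)\big)+c(h),\qquad\lambda=\frac t{H^2},
\]
with $c(h)$ independent of $\beta$.

Expand $|S(t;y)|^2$, writing the two variables as $\beta+h$ and $\beta$, and apply Poisson summation in $\beta$. For any $A>n+1$ this gives
\[
|S(t;y)|^2\ll_A w^n\sum_{\substack{h\in\Lambda\\|h|\le2w}}\ \sum_{k\in\Lambda^*}\big(1+w|\lambda G(y,h)-k|\big)^{-A}.
\]
The terms with $h=0$ contribute $O(1)$ to the double sum. The terms with $w|\lambda G(y,h)-k|>T^{\varepsilon}$ contribute $O(w^nT^{-\varepsilon(A-n-1)})$, which is $O(1)$ for large $A$. We integrate the remaining terms over $y$ by means of Proposition \ref{count prop}, with $\mathcal C'$, $2w$ and $2T^\varepsilon$ in place of $\mathcal C$, $w$ and $E$. We have $w+\lambda w\ll T$, and our hypothesis on $H$ gives
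\[
w(\lambda w)^{1-n}\asymp H^nT^{-\frac{2n-1}3}\ll1 .
\]
This proves \eqref{box mean}, after renaming $\varepsilon$.

By \eqref{boxes}, \eqref{box mean} and the Cauchy--Schwarz inequality, $S(t)\ll T^{n/3+\varepsilon}w^{n/2}$. This is \eqref{sup bd}.

For \eqref{mean bd}, observe that every $\beta$ occurring in $S(t;y)$ satisfies $\Phi(\beta/H)=\Phi(y)+O(T^{-1/3})$. If $|\Phi(y)-\Phi(y')|>CT^{-1/3}$, then repeated integration by parts in $t$ shows that
\[
\int_{\mathbb R}S(t;y)\overline{S(t;y')}\,dt\ll_AH^{2n}T^{-A}
\]
for every $A$. For a given $y$, the other $y'\in\mathcal C'$ form a set of measure $O(T^{-1/3})$. For these pairs we use $2|S(t;y)S(t;y')|\le|S(t;y)|^2+|S(t;y')|^2$. It follows from \eqref{boxes} that
\[
\int_{\mathbb R}|S(t)|^2\,dt\ll T^{\frac{2n-1}3}\int_{T/2}^{3T}\int_{\mathcal C'}|S(t;y)|^2\,dy\,dt+H^n .
\]
Inserting \eqref{box mean} gives \eqref{mean bd}.
\end{proof}

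\section{The proofs of Theorems \ref{main thm} and \ref{mean thm}}

We first express $\Delta(x,\chi)$ in terms of the sums \eqref{S def}. The following lemma is a smooth form of the classical Voronoi formula (compare \cite{FI}). Smooth weights avoid the error terms caused by a sharp truncation of the dual sum, which would be too large for us.

\begin{lemma}\label{voronoi}
Let $X\ge2$, $1\le Y\le X$ and $\varepsilon>0$. For $X\le x\le2X$ we have
\[
\Delta(x,\chi)\ll\frac{X^{1+\varepsilon}}Y+X^{1/2}\sum_T\sum_j\frac{\big|S_{T,j}\big(T(x/X)^{1/n}\big)\big|}{T^{1/2}H_{T,j}^{n/2}} .
\]
Here $T$ runs over the powers of $2$ in $[1,YX^\varepsilon]$, and $j$ runs over a finite set depending only on $K$ and $\chi$. Each $S_{T,j}$ is a sum of the form \eqref{S def} with $H=H_{T,j}\asymp TX^{-1/n}$ and with a weight $W$ independent of $x$. The data $\Lambda$, $\beta_0$, $\mathcal C$ and the bounds for $W$ and its derivatives depend only on $K$, $\chi$ and $j$.
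\end{lemma}

\begin{proof}
Write $L(s,\chi)=\sum_ma(m)m^{-s}$ and $\mathcal A(x)=\sum_{m\le x}a(m)$. Fix a smooth function $\omega\ge0$, supported in $[-1,1]$, with integral $1$. Its transform $\widetilde\omega(s)=\int\omega(u)e^{su}\,du$ is entire, and it and all its derivatives decay rapidly in vertical strips. Since $|a(m)|\le d_n(m)\ll m^\varepsilon$ and $Y\le X$,
\[
\begin{split}
\mathcal A(x)+O\Big(\frac{X^{1+\varepsilon}}Y\Big)&=\int_{\mathbb R}\mathcal A(xe^{u/Y})\,\omega(u)\,du\\
&=\frac1{2\pi i}\int_{(2)}L(s,\chi)\,\widetilde\omega\Big(\frac sY\Big)x^s\,\frac{ds}s .
\end{split}
\]
Move the contour to $\re s=-1$. The residue at $s=1$ is $x\operatorname{Res}_{s=1}L(s,\chi)+O(X/Y)$, and the residue at $s=0$ is $O(1)$.

On the new line put $s=-1+iv$ and insert a smooth partition of unity in $v$. It has one piece supported in $|v|\le1$, and pieces supported in $T/2\le\pm v\le2T$ for $T=1,2,4,\dots$. The first piece and the pieces with $T>YX^\varepsilon$ contribute $O(1)$ in total. A piece with $v<0$ is the complex conjugate of the corresponding piece for $\overline\chi$ with $v>0$. So it suffices to treat $v>0$.

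Let $\mathfrak f$ be the finite part of the conductor of $\chi$, let $d_K$ be the discriminant of $K$, and put $D=|d_K|\N\mathfrak f$. Hecke's functional equation (see \cite[Chapter VII]{Neukirch}) can be written as
\[
L(s,\chi)=\epsilon_\chi D^{\frac12-s}\prod_{l=1}^n\frac{\Gamma_{\mathbb R}(1-s+\kappa_l)}{\Gamma_{\mathbb R}(s+\kappa_l)}\,L(1-s,\overline\chi),
\]
where $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, $\kappa_l\in\{0,1\}$ and $|\epsilon_\chi|=1$. By Stirling's formula, for $s=-1+iv$ with $v\ge\frac12$ the product over $l$ equals
\[
v^{3n/2}\exp\big(inv(1+\log(2\pi/v))\big)\,b(v),\qquad\text{where}\quad b^{(\nu)}(v)\ll_\nu v^{-\nu}.
\]
The Dirichlet series for $L(1-s,\overline\chi)$ converges absolutely on our line. The piece belonging to $T$ is therefore
\begin{equation}\label{piece}
\frac{T^{3n/2}}x\sum_{m\ge1}\frac{\overline{a(m)}}{m^2}\,\mathcal I\big(2\pi(mx/D)^{1/n}\big),
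\end{equation}
where
\[
\mathcal I(\tau)=\frac1T\int_0^\infty g\Big(\frac vT\Big)\exp\big(inv(1+\log(\tau/v))\big)\,dv .
\]
The function $g$ is independent of $m$ and $x$ and is supported in $[\frac12,2]$. It and each of its derivatives are $O(1)$.

The phase in $\mathcal I(\tau)$ has derivative $n\log(\tau/v)$. If $\tau/T\notin[\frac14,4]$, then integration by parts gives $\mathcal I(\tau)\ll_AT^{-A}$. If $z=\tau/T\in[\frac18,8]$, then substituting $v=\tau u$ gives
\[
e^{-in\tau}\mathcal I(\tau)=z\int_0^\infty g(zu)\exp\big(inTz(u-1-u\log u)\big)\,du .
\]
The function $u-1-u\log u$ has a single critical point, at $u=1$. This point is non-degenerate and the function vanishes there. By stationary phase (see \cite[Chapter VIII, \S1]{Stein}), the right-hand side and each of its derivatives in $z$ are $O(T^{-1/2})$. Thus for all $\tau>0$,
\[
\mathcal I(\tau)=T^{-1/2}e^{in\tau}U(\tau/T)+O_A(T^{-A}),
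\]
where $U$ is smooth and supported in $[\frac18,8]$, and $U$ and each of its derivatives are $O(1)$. For large $A$ the error term contributes $O(1)$ to \eqref{piece}, even after summation over $T$.

It remains to convert the sum over $m=\N\mathfrak a$ into sums over lattice points. Split it according to the narrow ray class of $\mathfrak a$ modulo $\mathfrak f$; on each class $\chi$ is constant. For a given class fix an integral ideal $\mathfrak b$ in the inverse class. The conditions $\beta\in\mathfrak b$ and $\beta\equiv1\pmod{\mathfrak f}$ define a coset $\beta_0+\Lambda$ of $\Lambda=\mathfrak b\mathfrak f$. Let $V^+$ be the identity component of $V^\times$, and let $\mathcal U$ be the group of totally positive units congruent to $1$ modulo $\mathfrak f$. The relation $\mathfrak a\mathfrak b=(\beta)$ puts the integral ideals of the class in bijection with the $\mathcal U$-orbits in $(\beta_0+\Lambda)\cap V^+$.

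By Dirichlet's unit theorem, $\mathcal U$ acts properly and cocompactly on $V^+/\mathbb R_{>0}$. Hence there is a smooth, compactly supported function $\Omega$ on this quotient with $\sum_{\eta\in\mathcal U}\Omega(\eta y)=1$. We regard $\Omega$ as a function on $V^\times$ which vanishes outside $V^+$. Fix also a smooth function $\omega_1$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. Set
\[
H=T\Big(\frac{D\,\N\mathfrak b}X\Big)^{1/n},\qquad t=T\Big(\frac xX\Big)^{1/n},
\]
and
\[
W(y,\sigma)=\omega_1(\sigma)\,\Omega(y)\,(\N y)^{-2}\,U\big(2\pi\sigma(\N y)^{1/n}\big).
\]
This weight satisfies the hypotheses of Proposition \ref{sum prop}.

For $y=\beta/H$ we have $m=H^n\N y/\N\mathfrak b$ and $(mx/D)^{1/n}=t(\N y)^{1/n}$. So $e^{in\tau}=e(t\Phi(y))$ when $\tau=2\pi(mx/D)^{1/n}$. The contribution of our class to the main term of \eqref{piece} therefore has absolute value
\[
\frac{T^{(3n-1)/2}(\N\mathfrak b)^2}{xH^{2n}}\,|S(t)|\asymp\frac{X^{1/2}}{T^{1/2}H^{n/2}}\,|S(t)|,
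\]
with $S(t)$ as in \eqref{S def}. Summing over the classes, the two signs of $v$, and $T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We may assume that $\varepsilon$ is small. Suppose that $Y\le X^{3/(n+2)}$. Then every $T$ in Lemma \ref{voronoi} satisfies $T\le X^{3/(n+1)}$, and so
\[
H_{T,j}\ll TX^{-1/n}\le T^{1-\frac{n+1}{3n}}=T^{\frac23-\frac1{3n}} .
\]
Thus Proposition \ref{sum prop} applies to each of the $O(\log X)$ sums $S_{T,j}$. By \eqref{sup bd}, after renaming $\varepsilon$, we have for $X\le x\le2X$
\[
\Delta(x,\chi)\ll X^\varepsilon\Big(\frac XY+X^{1/2}\,Y^{\frac{n-3}6}\Big).
\]
The choice $Y=X^{3/(n+3)}$ makes both terms in the bracket equal to $X^{n/(n+3)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean thm}]
Take $Y=X^{3/(n+2)}$. As we have just seen, Proposition \ref{sum prop} applies for this choice. Square the estimate of Lemma \ref{voronoi}, apply the Cauchy--Schwarz inequality to the sums over $T$ and $j$, and integrate over $x$. The substitution $t=T(x/X)^{1/n}$ has $dx/X\asymp dt/T$. Since $n\ge4$, the bound \eqref{mean bd} gives
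\[
\frac1X\int_X^{2X}|\Delta(x,\chi)|^2\,dx\ll X^\varepsilon\Big(\frac{X^2}{Y^2}+X\,Y^{\frac{n-4}3}\Big).
\]
Both terms in the bracket equal $X^{2(n-1)/(n+2)}$, which proves the theorem.
\end{proof}

\end{document}
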